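\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
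\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symp}{Sp}

\title{Buildings, tight spans, and membranes in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine building of $\mathrm{PGL}$ is the tight span of the valuated matroid given by the determinant, and realizable tropical linear spaces embed into it as membranes. We prove counterparts of both statements for every complete Euclidean building, whether classical, exceptional or exotic, discrete or not. Any set of points and chambers at infinity spans a canonical membrane, which is tropicalized faithfully. When non-empty, the membrane is a retract of the building, with a Lipschitz constant that depends only on the Weyl group. For $n$ points or chambers in rank $r$ it is a union of $O(n^r)$ flat convex polyhedra. The building itself is the set of minimal elements in a projective limit of convex polyhedra, and it is cut out by exchange relations of rank one. For every split reductive group this describes the completed Bruhat--Tits building by finitely many invariant polynomials that do not depend on the field.
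\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a non-Archimedean field. The building of $\PGL_{r+1}(K)$ can be studied by tropical linear algebra. Its points are norms \cite{GoldmanIwahori}, and it is the tight span of the valuated matroid $\val\circ\det$ \cite{DressTerhalle}. A finite set of vectors spans a \emph{membrane} in the building. This is a copy of the associated tropical linear space, and the building retracts onto it \cite{KeelTevelev, JSY}. Battistella, K\"uhn, Kuhrs, Ulirsch, and Vargas \cite{BKKUV} complete this picture for arbitrary valuations. They show that the space of seminorms is the projective limit of all tropicalized linear spaces, that each of these lifts to the building, and that the limit is cut out by small circuits.

This theory is specific to type $A$: it uses basis exchange and the fact that the maximum of two norms is a norm. In this article we show that membranes, tight spans, and small circuits exist for all Euclidean buildings.

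Let $X$ be a Euclidean building of rank $r$ with finite Weyl group $W$, and let $\calV$ be the set of vertices of its building at infinity. A vertex $e\in\calV$ has a Busemann function $b_e\colon X\to\R$, which takes the place of the logarithm of the norm of a vector. A point $z\in X$ gives rise to $r$ functions $d_{z,1},\ldots,d_{z,r}$, the coordinates of the vector-valued distance to $z$. For a subset $E\subseteq X\cup\calV$ we write $\calF_E$ for the family of functions attached to its elements, and we call
\[
\trop_E\colon X\longrightarrow\R^{\calF_E},\qquad x\longmapsto\big(f(x)\big)_{f\in\calF_E}
\]
the \emph{tropicalization map}. We order $\R^{\calF_E}$ coordinatewise and set
\begin{align*}
P(E)&=\big\{p\in\R^{\calF_E}\ \big\vert\ p\geq\trop_E(x)\text{ for some }x\in X\big\},\\
T(E)&=\big\{\text{minimal elements of }P(E)\big\},\\
M(E)&=\big\{x\in X\ \big\vert\ \trop_E(y)\leq\trop_E(x)\text{ only for }y=x\big\}.
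\end{align*}
Following \cite{Dress, DressTerhalle} we call $T(E)$ the \emph{tight span} of $E$, and we call $M(E)$ its \emph{membrane}. For a configuration of vectors in type $A$ these are the tropical linear space and the membrane mentioned above (Example \ref{ex_typeA}). We say that $E$ is \emph{anchored} if it contains a point of $X$ or all vertices of some chamber at infinity. The membrane is non-empty as soon as $E$ contains a point of $X$ or the vertices of two opposite chambers.

\begin{maintheorem}\label{main_membrane}
There is a constant $C$, depending only on $W$, such that the following holds for every complete Euclidean building $X$ with Weyl group $W$ and every non-empty $E\subseteq X\cup\calV$.
\begin{enumerate}[(i)]
\item The map $\trop_E$ has a $C$-Lipschitz section $J\colon T(E)\to X$. If $E$ is finite, then $P(E)$ is a convex polyhedron, $T(E)$ is a union of faces of dimension at most $r$, and $J$ is piecewise linear.
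\end{enumerate}
Suppose in addition that $E$ is anchored and that $M(E)$ is non-empty.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item The map $J$ is the only section of $\trop_E$ over $T(E)$, and its image is $M(E)$.
\item There is a $C$-Lipschitz retraction $R_E\colon X\to M(E)$, compatible with the automorphisms of $X$. For non-empty $E,E'\subseteq X$ we have $d\big(R_E(x),R_{E'}(x)\big)\leq C\cdot d_{\mathrm{Haus}}(E,E')$ for all $x\in X$.
\item If $E$ has $n$ elements, then $M(E)$ is a union of at most $Cn^r$ convex subsets of $X$, each isometric to a Euclidean convex polyhedron.
\end{enumerate}
\end{maintheorem}

In particular, any $n$ points of $X$ lie in a canonical compact contractible polyhedral complex, which is undistorted, is covered by polynomially many flat pieces, and depends on the points in a Lipschitz way. None of the constants depends on $n$ or on the branching of $X$. In a tree this complex is the convex hull. Hulls with a coarse form of (iii) are a basic tool in hierarchically hyperbolic spaces \cite[Section 6]{BHS}. That theory does not apply here, since a thick irreducible building of higher rank has no coarse median \cite{Haettel}. Geometric descriptions of triples of chambers at infinity are given in \cite{Parreau_triples, CiobotaruLeBars}.

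The limit theorem of \cite{BKKUV} does not carry over verbatim. Already for $\Symp_4$ the projective limit of the sets $\trop_S(X)$ is larger than the building, even up to homothety (Example \ref{ex_symplectic}). One has to pass to minimal elements. Call a set $I$ of types of vertices \emph{spanning} if it meets every irreducible factor of $W$, and let $\calV_I$ be the set of vertices with type in $I$.

\begin{maintheorem}\label{main_limit}
Let $X$ be complete and let $I$ be spanning. Then $\trop_{\calV_I}$ is a bijection from $X$ onto the set of minimal elements of $\varprojlim_S P(S)$, where $S$ runs through the finite subsets of $\calV_I$. Moreover, there is a finite set $\Lambda\subseteq\R_{\geq0}^{r+1}$, depending only on $W$, such that this limit is cut out in $\R^{\calV_I}$ by the inequalities
\begin{equation}\label{eq_universal}
\sum_{j=0}^r\lambda_j\,p(e_j)\ \geq\ \nu_X(\lambda;e_0,\ldots,e_r):=\inf_{X}\sum_{j=0}^r\lambda_j\,b_{e_j}
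\qquad(\lambda\in\Lambda,\ e_0,\ldots,e_r\in\calV_I).
\end{equation}
\end{maintheorem}

We think of $\nu_X$ as the \emph{universal valuated matroid} of $X$. As in type $A$, it is a function of $r+1$ vertices. The new feature is that the vertices carry weights from a finite list.

When all types are used, much smaller relations suffice. Let $\pi$ be a panel at infinity and let $\Lk(\pi)$ be the set of vertices that complete it to a chamber. The panel tree of $\pi$ defines a valuated matroid $\nu_\pi$ of rank two on $\Lk(\pi)$. For $p\in\R^\calV$ we write $p(\pi)$ for a fixed linear combination of the values of $p$ at the vertices of $\pi$ (see Section \ref{section_exchange} for details).

\begin{maintheorem}\label{main_exchange}
Let $X$ be any Euclidean building. Then $\trop_\calV$ extends to a bijection from the metric completion of $X$ onto the set of all $p\in\R^\calV$ that satisfy the exchange relations
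\begin{equation}\label{eq_exchange}
p(e)=\sup_{e'\in\Lk(\pi)}\big(\nu_\pi(e,e')+p(\pi)-p(e')\big)
\end{equation}
for all panels $\pi$ and all $e\in\Lk(\pi)$. The points of $X$ correspond to the solutions for which every supremum is attained.
\end{maintheorem}

It goes back to Tits \cite{Tits} that the panel trees determine the building. Theorem \ref{main_exchange} gives equations for the building in terms of these trees.

Now let $G$ be a split, simply connected, semisimple group over $\Z$. This covers the reduced buildings of all split reductive groups. Write $\calX(G,K)$ for the metric completion of the Bruhat--Tits building $\calB(G,K)$. The two agree when $K$ is spherically complete, and for $G=\SL_{r+1}$ the completion is the Goldman--Iwahori space of all norms up to homothety. Let $v_i$ be the highest weight vector of the $i$-th fundamental Weyl module and $v_i'$ its image under the $i$-th simple reflection. The elements of $\calC_i=G(K)v_i$ are the \emph{extremal vectors}, and we put $\calC_I=\bigsqcup_{i\in I}\calC_i$. A function $\norm{\cdot}\colon\calC_I\to\R_{>0}$ is \emph{homogeneous} if $\norm{tu}=|t|\cdot\norm{u}$ for all $t\in K^\ast$. Every point $x\in\calX(G,K)$ defines such a function $\norm{\cdot}_x$.

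\begin{maintheorem}\label{main_groups}
There is a finite set $\calI$ of multihomogeneous $G$-invariant polynomials over $\Z$, each in $r+1$ vectors from fundamental Weyl modules, such that the following holds for every non-Archimedean field $K$.
\begin{enumerate}[(i)]
\item For spanning $I$, the map $x\mapsto\norm{\cdot}_x$ identifies $\calX(G,K)$ with the set of minimal elements among the homogeneous functions on $\calC_I$ that satisfy
\[
|F(u_0,\ldots,u_r)|\leq\prod_{j=0}^r\norm{u_j}^{\deg_jF}
\]
for all $F\in\calI$ and all $u_0,\ldots,u_r\in\calC_I$ of the appropriate types.
\item For $I=\{1,\ldots,r\}$, it also identifies $\calX(G,K)$ with the set of homogeneous functions that satisfy
\[
\norm{gv_i}\cdot\inf_{t\in K}\norm{g(v_i'+tv_i)}=\prod_{j\neq i}\norm{gv_j}^{-\langle\alpha_i,\alpha_j^\vee\rangle}
\]
for all $g\in G(K)$ and all $i$, where $\alpha_1,\ldots,\alpha_r$ are the simple roots.
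\end{enumerate}
\end{maintheorem}

For the standard representation of $\SL_{r+1}$, part (i) is the theorem of Dress and Terhalle. Descriptions of the building by norms on one representation were found case by case for classical groups \cite{BT87} and for $G_2$, $F_4$, and $E_6$ \cite{GanYu}. The Tannakian description \cite{Ziegler} is uniform, but uses all representations at once. The identification of $\nu_X$ with absolute values of invariants is an instance of non-Archimedean Kempf--Ness theory \cite{Burnol, Maculan}. What is new in (i) is that finitely many invariants of $r+1$ vectors cut out the whole building.

The proofs of Theorems \ref{main_membrane} and \ref{main_limit} start from one observation. On every apartment our coordinates are tropical polynomials with exponents in a fixed finite set, and this property survives arbitrary suprema. We show in Section \ref{section_polynomials} that such functions behave like the objective functions of linear programs. They have sharp minima, their Lagrange multipliers can be taken from a finite list, and one perturbation makes all their minimizers unique. These facts replace basis exchange. Weighted sums of Busemann functions have been studied from the viewpoint of stability in \cite{KLM, Hirai}, and minima of weighted sums of the functions $d_{z,i}$ appear in type $A$ in \cite{LeODorney}.

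We only treat configurations inside a building, which corresponds to the realizable case, and we do not compactify. The Coxeter Dressians of \cite{GKL} generalize valuated matroids in a different direction.

\subsection*{Conventions}
We use $\max$ and $\log\norm{\cdot}$, as in \cite{DressTerhalle}, so our signs are opposite to those of \cite{BKKUV}. Sets of real-valued functions carry the supremum distance, which may be infinite. A building is \emph{complete} if it is metrically complete. A non-Archimedean field is complete for an ultrametric absolute value, which may be trivial. A \emph{constant} is a positive number that depends only on $W$ and on the vectors $\omega_i$ fixed below.

\section{Euclidean buildings and their coordinates}\label{section_buildings}

In this section we recall what we need about Euclidean buildings and describe the functions $b_e$ and $d_{z,i}$ on an apartment.

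Let $V$ be a Euclidean vector space of dimension $r\geq1$, and let $W$ be a finite reflection group acting on $V$ without non-zero fixed vectors. Fix a closed Weyl chamber $\mathfrak C$ with simple reflections $s_1,\ldots,s_r$. Fix generators $\omega_1,\ldots,\omega_r$ of its rays, numbered so that $s_j\omega_i=\omega_i$ for $j\neq i$, and put $\ell=\max_i|\omega_i|$.

We use Euclidean buildings in the sense of \cite{Tits, Parreau}. Thus $X$ is covered by \emph{apartments}, the images of charts $V\to X$, and the transition maps are restrictions of elements of $W\ltimes V$. A \emph{sector} is the image of $\mathfrak C$ under a chart. We do not assume that $X$ is discrete, thick, or attached to a group, nor that its atlas is maximal. The following facts can be found in \cite[Sections 1 and 2]{Parreau}.

\begin{enumerate}
\item[(B1)] The space $X$ is CAT(0) and the charts are isometric. Any two points lie in a common apartment, and two apartments meet in a closed convex set.
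\item[(B2)] The parallel classes of sectors are the chambers of a spherical building $\Delta$. The map $A\mapsto\partial A$ is a bijection between the apartments of $X$ and of $\Delta$. For $x\in X$ and a chamber $c$ there is a unique sector $S(x,c)$ with apex $x$ and direction $c$.
\item[(B3)] The germs of sectors with apex $x$ form a spherical building, in which every apartment through $x$ defines an apartment. Two sectors with apex $x$ and opposite germs lie in a common apartment of $X$.
\end{enumerate}

By (B2), two opposite chambers $c,c'$ of $\Delta$ lie at infinity of a unique apartment $A(c,c')$. We also use two intersection theorems.

\begin{enumerate}
\item[(H1)] A finite family of convex subsets of $X$ has a common point if any $r+1$ or fewer of them do. This is \cite[Theorem 1.1]{Ivanov}, since $X$ has covering dimension $r$ \cite{Kramer}.
\item[(H2)] In a complete CAT(0) space, a family of closed convex sets has a common point if all its finite intersections are non-empty and one of them is bounded \cite[Theorem 14]{Monod}.
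\end{enumerate}

\begin{lemma}\label{lemma_opposite}
Let $A$ be an apartment, $x\in A$, and $c$ a chamber of $\Delta$. Then $\partial A$ contains a chamber $c'$ opposite to $c$ such that $A(c,c')$ contains $S(x,c)$ and $S(x,c')$.
\end{lemma}

\begin{proof}
Every apartment of a spherical building contains a chamber opposite to a given chamber. Apply this to the germ of $S(x,c)$ and use (B3).
\end{proof}

\begin{definition}
Let $e\in\calV$ be a vertex of type $i$. Choose a unit speed ray $\rho$ in $X$ that represents $e$, and set
\[
b_e(y)=|\omega_i|\cdot\lim_{t\to\infty}\big(d(y,\rho(t))-t\big).
\]
Another ray changes $b_e$ by an additive constant. For $z\in X$ set
\[
d_{z,i}(y)=\sup\big\{b_e(y)-b_e(z)\ \big\vert\ e\in\calV\text{ of type }i\big\}.
\]
An \emph{anchor} $a$ is a point of $X$ or a chamber of $\Delta$. Its \emph{coordinates} $f_{a,1},\ldots,f_{a,r}$ are the functions $d_{a,i}$ in the first case, and the functions $b_e$ of its vertices, ordered by type, in the second. We write $\sigma_a=\sum_if_{a,i}$.
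\end{definition}

The functions $b_e$ and $d_{z,i}$ are convex and $\ell$-Lipschitz, and $|d_{z,i}-d_{z',i}|\leq\ell\, d(z,z')$. We identify apartments with $V$ by means of charts. If a chamber $c$ of $\partial A$ is the direction of $w\mathfrak C$, then $f_{c,i}=-\langle w\omega_i,\cdot\rangle+\mathrm{const}$ on $A$.

\begin{lemma}\label{lemma_pieces}
Let $A$ be an apartment.
\begin{enumerate}[(i)]
\item Let $a$ be an anchor. Then $A$ is a finite union of closed convex sets, on each of which we have $f_{a,i}=-\langle w\omega_i,\cdot\rangle+\mathrm{const}$ for all $i$, with one and the same $w\in W$.
\item For $y,z\in A$ we have $d_{z,i}(y)=\max_{w\in W}\langle w\omega_i,z-y\rangle$.
\item For $z\in A$ and $y\in X$, the supremum defining $d_{z,i}(y)$ is attained at a vertex of $\partial A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a chamber $c$, Lemma \ref{lemma_opposite} shows that $A$ is covered by the finitely many apartments $A(c,c')$ with $c'$ in $\partial A$. This proves (i) for chambers. By subdividing the segment from $z$ to $y$ we obtain $b_e(y)-b_e(z)\leq\max_w\langle w\omega_i,z-y\rangle$ for every $e$ of type $i$. Equality holds for a suitable vertex of $\partial A$, which gives (ii). Recall that if $z-y\in w\mathfrak C$, then the maximum in (ii) is attained at this $w$ for all $i$.

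Now let $z\in X$ and $y\in A$. Choose a sector $S(y,c)$ containing $z$, and choose $c'$ as in Lemma \ref{lemma_opposite}. Looking at $A(c,c')$ we see that $y\in S(z,c')$. So $A$ is covered by the sectors $S(z,c')$ with $c'$ in $\partial A$. On each of them (ii) gives the form required in (i).

For (iii), choose a sector $S(z,c)$ containing $y$, and again choose $c'$ as in Lemma \ref{lemma_opposite}. In $A(c,c')$ the vector $z-y$ lies in the Weyl chamber with direction $c'$. Hence the supremum is attained at a vertex of $c'$.
\end{proof}

Every orbit $W\omega_i$ sums to zero, so $d_{z,i}\geq0$. If $I$ is spanning, then the orbits $W\omega_i$ with $i\in I$ span $V$, and their convex hull has the origin in its interior. So there is a constant $\theta$ with
\begin{equation}\label{eq_separate}
\sup_{e\in\calV_I}\big(b_e(y)-b_e(z)\big)=\max_{i\in I}d_{z,i}(y)\geq\theta\, d(y,z)\qquad\text{for all }y,z\in X.
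\end{equation}

\begin{lemma}\label{lemma_midpoint}
There is a constant $\kappa$ with the following property. Let $a$ be an anchor, and suppose that $f_{a,i}(y)\leq f_{a,i}(x)$ for all $i$. Then the midpoint $m$ of $x$ and $y$ satisfies $\sigma_a(m)\leq\sigma_a(x)-\kappa\, d(x,m)$.
\end{lemma}

\begin{proof}
Put $2\kappa=\min_{|u|=1}\sum_i|\langle\omega_i,u\rangle|$. Let $D_i$ be the difference between $f_{a,i}(x)$ and the minimum of $f_{a,i}$ on the segment $[x,y]$. By convexity and the hypothesis, the total variation of $f_{a,i}$ on this segment is at most $2D_i$. By Lemma \ref{lemma_pieces}(i) these total variations add up to at least $2\kappa\, d(x,y)$. Hence $\sum_iD_i\geq\kappa\, d(x,y)$.

The point $m$ is a convex combination of an endpoint and of a minimizer of $f_{a,i}$ on $[x,y]$, in which the minimizer has weight at least $1/2$. Therefore $f_{a,i}(m)\leq f_{a,i}(x)-D_i/2$. Now sum over $i$.
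\end{proof}

\section{Tropical polynomials on buildings}\label{section_polynomials}

In this section we prove three facts about the minimization of tropical polynomials. Throughout Sections \ref{section_polynomials} to \ref{section_limit} the building $X$ is complete.

\begin{definition}
Let $\Psi\subseteq V$ be a finite $W$-invariant set. A function $f\colon X\to\R$ is a \emph{$\Psi$-polynomial} if on every apartment it has the form
\[
f=\max_{\gamma\in\Psi}\big(\langle\gamma,\cdot\rangle+a_\gamma\big)\qquad\text{with }a_\gamma\in\R\cup\{-\infty\}.
\]
Given such an expression, the exponents $\gamma$ that attain the maximum at a point are \emph{active} there.
\end{definition}

By (B1), a $\Psi$-polynomial is convex and Lipschitz. The sum of a $\Psi$-polynomial and a $\Psi'$-polynomial is a $(\Psi+\Psi')$-polynomial. The supremum of an arbitrary non-empty family of $\Psi$-polynomials is a $\Psi$-polynomial as soon as it is finite at one point, since we may take suprema of the coefficients.

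\begin{example}
Put $\Phi=-\bigcup_iW\omega_i$. All functions $b_e$ and $d_{z,i}$ are $\Phi$-polynomials. Indeed, being convex, each is on an apartment the maximum of the affine functions that belong to the full-dimensional pieces in Lemma \ref{lemma_pieces}(i).
\end{example}

The first fact is a version of Hoffman's error bound \cite{Hoffman}.

\begin{proposition}\label{prop_sharp}
There is a number $\eta=\eta(\Psi)>0$ with the following property. If $f$ is a $\Psi$-polynomial that is bounded below, then for every $x\in X$ there is a minimizer $y$ of $f$ with $f(x)\geq f(y)+\eta\, d(x,y)$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ such that, for every non-empty $\Psi'\subseteq\Psi$, the polytope $\conv(\Psi')$ either contains $0$ or has distance at least $2\eta$ from $0$. Since $X$ is complete, Ekeland's variational principle \cite{Ekeland} yields a point $y$ with
\[
f(x)\geq f(y)+\eta\, d(x,y)\qquad\text{and}\qquad f(y')\geq f(y)-\eta\, d(y,y')\quad\text{for all }y'\in X.
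\]
Suppose that $f(z)<f(y)$ for some $z$. In an apartment containing $y$ and $z$, let $\Psi'$ be the set of exponents active at $y$. Then $\langle\gamma,z-y\rangle<0$ for all $\gamma\in\Psi'$, so $0\notin\conv(\Psi')$. Let $\gamma_0$ be the point of $\conv(\Psi')$ closest to $0$. When we move from $y$ in the direction $-\gamma_0$, the function $f$ initially decreases at rate at least $|\gamma_0|\geq2\eta$. This contradicts the choice of $y$.
\end{proof}

\begin{corollary}\label{cor_stable}
Let $f,g$ be $\Psi$-polynomials with unique minimizers $y_f,y_g$. If $|f-g|\leq\varepsilon$, then $d(y_f,y_g)\leq\varepsilon/\eta(\Psi)$.
\end{corollary}

\begin{proof}
Add the inequalities $f(y_g)\geq f(y_f)+\eta\, d(y_f,y_g)$ and $g(y_f)\geq g(y_g)+\eta\, d(y_f,y_g)$.
\end{proof}

The second fact is that one perturbation breaks all ties, for all $\Psi$-polynomials at once.

\begin{proposition}\label{prop_generic}
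There are arbitrarily small $\mu_1,\ldots,\mu_r>0$, depending only on $\Psi$, such that for every $\Psi$-polynomial $f$ and every $z\in X$ the function $f+\sum_i\mu_id_{z,i}$ has at most one minimizer.
\end{proposition}

\begin{proof}
Let $\calL$ be the finite set consisting of $V$ and all non-zero intersections of hyperplanes $(\gamma-\gamma')^\perp$ with distinct $\gamma,\gamma'\in\Psi\cup\Phi$. Pick a non-zero vector $u_L$ in each $L\in\calL$. We require that
\begin{equation}\label{eq_generic}
\langle\gamma,u_L\rangle\neq\sum_i\mu_i\langle w\omega_i,u_L\rangle\qquad\text{for all }\gamma\in\Psi,\ w\in W,\ L\in\calL.
\end{equation}
Since $w\omega_1,\ldots,w\omega_r$ is a basis of $V$, this only excludes finitely many affine hyperplanes of vectors $\mu$.

Suppose that $y_0\neq y_1$ are minimizers. Work in an apartment containing both, and let $y$ be their midpoint. The $r+1$ summands are convex and their sum is constant on $[y_0,y_1]$. So each of them is affine on this segment. Let $L$ be the space of all $u\in V$ such that, for each of $f,d_{z,1},\ldots,d_{z,r}$, all exponents active at $y$ have the same inner product with $u$. It contains $y_1-y_0$, so $L\in\calL$.

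For small $|t|$ every summand is an affine function of $t$ along $y+tu_L$. As $y$ is a minimizer, the slopes add up to zero. The slope of $f$ is $\langle\gamma,u_L\rangle$ for some $\gamma\in\Psi$. By Lemma \ref{lemma_pieces}(i), the slope of $d_{z,i}$ is $-\langle w\omega_i,u_L\rangle$, with $w$ independent of $i$. This contradicts \eqref{eq_generic}.
\end{proof}

The third fact is a Farkas lemma with a finite list of certificates.

\begin{proposition}\label{prop_farkas}
For every $n\geq1$ there is a finite set $\Lambda_n\subseteq\R^n_{\geq0}\setminus\{0\}$, depending only on $\Phi$ and $n$, with the following property. Let $f_1,\ldots,f_n$ be $\Phi$-polynomials and $p\in\R^n$. There is a point $x\in X$ with $f_j(x)\leq p_j$ for all $j$ if and only if
\[
\sum_j\lambda_jp_j\geq\inf_X\sum_j\lambda_jf_j\qquad\text{for all }\lambda\in\Lambda_n.
\]
If $\Phi$ lies in a lattice, we may take $\Lambda_n\subseteq\Z^n$.
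\end{proposition}

\begin{proof}
The hyperplanes $(\gamma-\gamma')^\perp$ with distinct $\gamma,\gamma'\in\Phi$ cut $V$ into cones. Let $D\subseteq V$ be a finite set containing generators of each of them. Consider the finitely many conditions
\[
\sum_j\lambda_j\langle\gamma_j,u\rangle\geq0\qquad(\gamma_1,\ldots,\gamma_n\in\Phi,\ u\in D)
\]
on $\lambda$. Every subfamily of them defines a polyhedral cone in $\R_{\geq0}^n$. Let $\Lambda_n$ consist of generators of all these cones. If $\Phi$ lies in a lattice, we choose $D$ in the dual lattice, and then the cones are rational.

Write $f=(f_1,\ldots,f_n)$. For $x\in X$ let $N(x)$ be the set of all $\lambda\in\R^n_{\geq0}$ such that $x$ minimizes $\langle\lambda,f\rangle$.

\emph{Claim:} The set $N(x)$ is one of the cones above.

By convexity and (B1), a vector $\lambda\geq0$ lies in $N(x)$ if and only if all directional derivatives of $\langle\lambda,f\rangle$ at $x$ are non-negative, in all apartments through $x$. In one apartment the derivative in direction $u$ is $\sum_j\lambda_j\max_{\gamma\in\Phi_j}\langle\gamma,u\rangle$, where $\Phi_j$ is the set of exponents of $f_j$ active at $x$. This is linear in $u$ on each cone of the arrangement. So it suffices to test $u\in D$, which proves the claim.

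The inequalities in the proposition are clearly necessary. Conversely, suppose that no point $x$ satisfies $f(x)\leq p$. Then $\max_j(f_j-p_j)$ is a positive $\Phi$-polynomial. By Proposition \ref{prop_sharp} it attains its minimum $\varepsilon>0$ at some point $x$. The set $f(X)+\R_{\geq0}^n$ is convex, because the $f_j$ are convex. It is disjoint from the open convex set $\{q\mid q_j<p_j+\varepsilon\text{ for all }j\}$. Separating the two sets, we find a non-zero $\lambda\geq0$ with
\[
\langle\lambda,f(y)\rangle\geq\langle\lambda,p\rangle+\varepsilon\sum_j\lambda_j\geq\langle\lambda,f(x)\rangle\qquad\text{for all }y\in X.
\]
Thus $\lambda\in N(x)$ and $\langle\lambda,f(x)-p\rangle>0$. By the claim, some $\lambda'\in\Lambda_n\cap N(x)$ also satisfies $\langle\lambda',f(x)-p\rangle>0$. The inequality for $\lambda'$ then fails.
\end{proof}

\section{Membranes and faithful tropicalization}\label{section_membranes}

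In this section we prove Theorem \ref{main_membrane}. Fix a non-empty set $E\subseteq X\cup\calV$. The family $\calF_E$ consists of the functions $b_e$ for $e\in E\cap\calV$ and $d_{z,1},\ldots,d_{z,r}$ for $z\in E\cap X$. An \emph{anchor of $E$} is a point of $E\cap X$ or a chamber whose vertices all lie in $E$. We say that $y$ \emph{dominates} $x$ if $\trop_E(y)\leq\trop_E(x)$. In this case the midpoint of $x$ and $y$ also dominates $x$, by convexity.

\begin{remark}\label{rem_nonempty}
Clearly $M(E)\subseteq M(E')$ for $E\subseteq E'$, and $E\cap X\subseteq M(E)$ by \eqref{eq_separate}. If two opposite chambers $c,c'$ are anchors of $E$, then $A(c,c')\subseteq M(E)$. To see this, let $x\in A(c,c')$, let $e$ be a vertex of $c$, and let $e'$ be the opposite vertex of $c'$. The point $x$ lies on a geodesic line from $e$ to $e'$, so it minimizes a positive linear combination of $b_e$ and $b_{e'}$. Hence $\sigma_c(y)=\sigma_c(x)$ for every $y$ that dominates $x$. By Lemma \ref{lemma_midpoint} this forces $y=x$.
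\end{remark}

\begin{proposition}\label{prop_faithful}
If $E$ is anchored, then $M(E)=\trop_E^{-1}\big(T(E)\big)$, and $\trop_E\colon M(E)\to T(E)$ is bijective.
\end{proposition}

\begin{proof}
It follows from the definitions that $\trop_E$ maps $M(E)$ injectively to $T(E)$ and that $T(E)\subseteq\trop_E(X)$. If $x\notin M(E)$, then some $y\neq x$ dominates $x$. Their midpoint $m$ dominates $x$, and $\sigma_a(m)<\sigma_a(x)$ for an anchor $a$ of $E$ by Lemma \ref{lemma_midpoint}. So $\trop_E(x)$ is not minimal.
\end{proof}

\subsection{The retraction}
The next construction takes the place of the nearest point map of \cite{JSY}.

\begin{proposition}\label{prop_retraction}
Suppose that $E$ is anchored and $M(E)\neq\emptyset$. Then there is a retraction $R_E\colon X\to M(E)$ with the properties in Theorem \ref{main_membrane}(iii).
\end{proposition}

\begin{proof}
For $x,y\in X$ put
\[
\psi_x(y)=\sup_{f\in\calF_E}\big(f(y)-f(x)\big)\qquad\text{and}\qquad\varphi_x(y)=\sup_a\big(\sigma_a(y)-\sigma_a(x)\big),
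\]
where $a$ runs through the anchors of $E$. Let $N=r\ell/\eta(\Phi)$. Then $\psi_x$ is a $\Phi$-polynomial, and $N\psi_x+\varphi_x$ is a $\Psi$-polynomial for a set $\Psi$ that does not depend on $X$, $E$, or $x$. Choose $\mu$ for this $\Psi$ as in Proposition \ref{prop_generic}, with $\ell\sum_i\mu_i<\kappa$, and set
\[
h_x=N\psi_x+\varphi_x+\sum_i\mu_id_{x,i}.
\]
The exponents of $h_x$ again lie in a fixed finite set. Moreover
\begin{equation}\label{eq_compare}
|h_x-h_{x'}|\leq\Big(N+r+\sum_i\mu_i\Big)\ell\, d(x,x').
\end{equation}

Suppose first that $x\in M(E)$. Then $\psi_x$ vanishes at $x$ and is positive elsewhere. Proposition \ref{prop_sharp} gives $N\psi_x(y)\geq r\ell\, d(x,y)\geq-\varphi_x(y)$. Hence $h_x\geq0=h_x(x)$, and $x$ minimizes $h_x$.

Since $M(E)\neq\emptyset$, it follows from \eqref{eq_compare} that $h_x$ is bounded below for every $x\in X$. By Propositions \ref{prop_sharp} and \ref{prop_generic} it has exactly one minimizer, which we call $R_E(x)$. We have just seen that $R_E$ is the identity on $M(E)$. By \eqref{eq_compare} and Corollary \ref{cor_stable} it is $C$-Lipschitz for a constant $C$.

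Next we show that $R_E$ takes values in $M(E)$. Let $y\notin M(E)$. Choose $y'\neq y$ that dominates $y$, and let $m$ be their midpoint. Then $\psi_x(m)\leq\psi_x(y)$. Lemma \ref{lemma_midpoint}, applied to every anchor of $E$, gives $\varphi_x(m)\leq\varphi_x(y)-\kappa\, d(y,m)$. Therefore
\[
h_x(m)\leq h_x(y)-\Big(\kappa-\ell\sum_i\mu_i\Big)d(y,m)<h_x(y),
\]
and $y\neq R_E(x)$.

Only differences of Busemann functions enter the construction. So $R_{gE}(gx)=gR_E(x)$ for every automorphism $g$ of $X$, that is, for every bijection that permutes the charts. Finally, let $E,E'\subseteq X$ be non-empty. Replacing $E$ by $E'$ changes $h_x$ by at most $2(N+r)\ell\, d_{\mathrm{Haus}}(E,E')$. The last assertion thus follows from Corollary \ref{cor_stable}.
\end{proof}

\subsection{Finite configurations}
We call a map from a convex polyhedron to $X$ \emph{affine} if it sends segments to constant speed geodesics. A map from a finite polyhedral complex is \emph{piecewise linear} if it is affine on the cells of a finite subdivision.

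Let $E$ be finite and put $k=|\calF_E|$. By Proposition \ref{prop_farkas}, the set $P(E)$ is a convex polyhedron defined by at most $|\Lambda_k|$ inequalities. By linear programming duality, a point of a polyhedron is minimal if and only if it minimizes a linear form with strictly positive coefficients. So $T(E)$ is the union of the faces on which such a form is minimal.

\begin{proposition}\label{prop_finite}
Let $E$ be anchored and have $n$ elements.
\begin{enumerate}[(i)]
\item The inverse $J$ of $\trop_E\colon M(E)\to T(E)$ is affine on every face $Q$ of $P(E)$ contained in $T(E)$. We have $\dim Q\leq r$, and $J(Q)$ is convex and isometric to a convex polyhedron in $V$.
\item The membrane $M(E)$ is a union of at most $Cn^r$ convex sets isometric to convex polyhedra in $V$, for a constant $C$.
\item If $E\subseteq X$, then $M(E)$ is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
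Fix an anchor $a$ of $E$. For (i) we may assume that $Q$ is the face on which a form $\lambda$ with strictly positive coefficients is minimal. By Proposition \ref{prop_faithful}, $J(Q)$ is the set of minimizers of $\langle\lambda,\trop_E\rangle$, so it is convex. Along a geodesic in $J(Q)$ this positive combination of convex functions is constant. So every $f\in\calF_E$ is affine along the geodesic, which says that $J$ is affine on $Q$.

Define $\rho_a\colon X\to V$ by $\langle\omega_i,\rho_a(x)\rangle=-f_{a,i}(x)$. By Lemma \ref{lemma_pieces}(i) it preserves the lengths of geodesics. It maps geodesics in $J(Q)$ to straight segments, so it is isometric on $J(Q)$. The composition $\rho_a\circ J$ is injective on $Q$ and is the restriction of a linear map. This proves (i). If $E\subseteq X$, then all coordinates are non-negative, so $Q$ is bounded. This proves (iii).

For (ii), let $E_0\subseteq E$ consist of the point $a$ or of the vertices of the chamber $a$. Given $x\in X$ and $z\in E\setminus E_0$, consider the convex sets
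\begin{align*}
H_0&=\big\{y\ \big\vert\ \trop_{E_0}(y)\leq\trop_{E_0}(x)\text{ and }\sigma_a(y)<\sigma_a(x)\big\},\\
H_z&=\big\{y\ \big\vert\ \trop_{\{z\}}(y)\leq\trop_{\{z\}}(x)\big\}.
\end{align*}
Let $S\subseteq E\setminus E_0$. By Lemma \ref{lemma_midpoint}, we have $x\in M(E_0\cup S)$ if and only if $H_0\cap\bigcap_{z\in S}H_z$ is empty. If $x\in M(E)$, then by (H1) some $r+1$ or fewer of these sets have empty intersection. One of them must be $H_0$, since all others contain $x$. Hence
\[
M(E)=\bigcup_{S\subseteq E\setminus E_0,\ |S|\leq r}M(E_0\cup S).
\]
There are at most $(n+1)^r$ such sets $S$. Each $\calF_{E_0\cup S}$ has at most $r+r^2$ members, so the number of faces of $P(E_0\cup S)$ is bounded by a constant. Now apply (i) to each $E_0\cup S$.
\end{proof}

\subsection{Sections without an anchor}
If $E$ is not anchored, the fibres of $\trop_E$ over $T(E)$ need not be points. A base point selects one point in each of them.

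\begin{proposition}\label{prop_section}
For every $E$ there is a $C$-Lipschitz map $J\colon P(E)\to X$ with $\trop_E(J(p))\leq p$ for all $p$, where $C$ is a constant. In particular $J$ is a section over $T(E)$. If $E$ is finite, then $J$ may be chosen piecewise linear on $T(E)$, and $\dim T(E)\leq r$.
\end{proposition}

\begin{proof}
Fix $o\in X$, with $o\notin E$ if $E$ is finite. Put $\Psi=\Phi\cup\{0\}$ and choose $\mu$ as in Proposition \ref{prop_generic}, with $\ell\sum_i\mu_i<\eta(\Psi)$. For $p\in P(E)$ the function
\[
g_p=\max\Big\{0,\ \sup_{f\in\calF_E}(f-p_f)\Big\}
\]
is a $\Psi$-polynomial with non-empty zero set $Z_p=\{y\mid\trop_E(y)\leq p\}$. Let $J(p)$ be the unique minimizer of the non-negative function $g_p+\sum_i\mu_id_{o,i}$. If $y\notin Z_p$, then Proposition \ref{prop_sharp} gives $y'\in Z_p$ with $g_p(y)\geq\eta(\Psi)\,d(y,y')$, and our function is smaller at $y'$ than at $y$. So $J(p)$ lies in $Z_p$, and it is the unique minimizer of $\sum_i\mu_id_{o,i}$ on $Z_p$. Corollary \ref{cor_stable} gives the Lipschitz bound.

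Now let $E$ be finite and $p\in T(E)$. Put $E^+=E\cup\{o\}$, which is anchored. By the uniqueness just noted, $J(p)\in M(E^+)$. Write $\trop_{E^+}(J(p))=(p,q(p))$ with $q(p)\in\R^r$. Then $q(p)$ is the unique minimizer of $\langle\mu,q\rangle$ on the fibre of the polyhedron $P(E^+)$ over $p$. As the unique solution of a parametric linear program, it is piecewise linear in $p$. So $p\mapsto(p,q(p))$ embeds $T(E)$ piecewise linearly into $T(E^+)$, and we conclude by Proposition \ref{prop_finite}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_membrane}]
Part (i) follows from Proposition \ref{prop_section} and the discussion before Proposition \ref{prop_finite}. Parts (ii), (iii), and (iv) are Propositions \ref{prop_faithful}, \ref{prop_retraction}, and \ref{prop_finite}(ii).
\end{proof}

\section{Limits and the universal valuated matroid}\label{section_limit}

We now pass from finite sets of vertices to the whole building. For finite sets $S\subseteq S'\subseteq\calV_I$, the coordinate projection maps $P(S')$ onto $P(S)$. The limit $\varprojlim_SP(S)$ is the set of all $p\in\R^{\calV_I}$ whose restriction to every finite $S$ lies in $P(S)$.

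\begin{proof}[Proof of Theorem \ref{main_limit}]
For $p\in\R^{\calV_I}$ consider the horoballs $H_e=\{x\in X\mid b_e(x)\leq p(e)\}$. They are closed and convex. The function $p$ lies in the limit if and only if any finitely many horoballs meet. By (H1) this holds if and only if any $r+1$ of them meet, with repetitions allowed. By Proposition \ref{prop_farkas} this is equivalent to \eqref{eq_universal} with $\Lambda=\Lambda_{r+1}$.

Suppose that $p$ lies in the limit, and choose an apartment $A$. By Lemma \ref{lemma_pieces}(iii) and \eqref{eq_separate}, the finitely many $H_e$ with $e$ in $\partial A$ have bounded intersection. So all the horoballs have a common point by (H2). This shows that
\[
\varprojlim_SP(S)=P(\calV_I).
\]
By \eqref{eq_separate}, the inequality $\trop_{\calV_I}(y)\leq\trop_{\calV_I}(x)$ implies $y=x$. Hence $\trop_{\calV_I}$ is injective, and its image is the set of minimal elements of $P(\calV_I)$.
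\end{proof}

\section{Exchange relations}\label{section_exchange}

In this section we prove Theorem \ref{main_exchange}. The building $X$ is no longer assumed to be complete.

The vector $\omega_i+s_i\omega_i$ is fixed by $s_i$, so there are real numbers $k_{ij}$ with
\[
\omega_i+s_i\omega_i=\sum_{j\neq i}k_{ij}\,\omega_j.
\]
Let $\pi$ be a panel of $\Delta$ whose vertices $\pi_j$ have the types $j\neq i$. For $p\in\R^\calV$ we set $p(\pi)=\sum_{j\neq i}k_{ij}\,p(\pi_j)$, and likewise $b_\pi=\sum_{j\neq i}k_{ij}\,b_{\pi_j}$. When $r=1$ the only panel is empty and these sums vanish.

Recall the \emph{panel tree} of $\pi$ from \cite{Tits} (see also \cite[Section 2.1.3]{Struyve}). It is the real tree whose points are the asymptote classes of sector panels with direction $\pi$. We map $X$ to it by sending $x$ to the class of the sector panel with apex $x$. An apartment $A$ with $\pi$ in $\partial A$ is mapped onto a line, by orthogonal projection along the wall of $\pi$. The ends of this line correspond to the two elements of $\Lk(\pi)$ in $\partial A$.

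Let $e\in\Lk(\pi)$. In a chart that sends $\mathfrak C$ to the chamber $\pi\cup\{e\}$, the function $b_e-\frac12b_\pi$ is affine with gradient $-\frac12(\omega_i-s_i\omega_i)$, which is orthogonal to the wall. Such apartments cover $X$, and any two of them share a sector. So $b_e-\frac12b_\pi$ is the pullback of a Busemann function of the panel tree at the end $e$, scaled by a factor that does not depend on $e$.

\begin{definition}
For distinct $e,e'\in\Lk(\pi)$ we set $\nu_\pi(e,e')=\min_X(b_e+b_{e'}-b_\pi)$, and we put $\nu_\pi(e,e)=-\infty$.
\end{definition}

In a tree, the sum of two Busemann functions is minimal along the line joining their ends. Hence
\begin{equation}\label{eq_hadamard}
b_e(x)+b_{e'}(x)\geq\nu_\pi(e,e')+b_\pi(x),
\end{equation}
with equality if $e\neq e'$ and $x$ lies in an apartment that has $\pi$, $e$, and $e'$ at infinity. The four-point condition for the ends of a tree says that
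\begin{equation}\label{eq_fourpoint}
\nu_\pi(e,e')+\nu_\pi(e_1,e_2)\leq\max\big\{\nu_\pi(e,e_1)+\nu_\pi(e_2,e'),\ \nu_\pi(e,e_2)+\nu_\pi(e_1,e')\big\}.
\end{equation}
In other words, $\nu_\pi$ is a valuated matroid of rank two.

\begin{lemma}\label{lemma_propagate}
There is a constant $C_0\geq1$ with the following property. Let $p$ satisfy \eqref{eq_exchange}, let $A$ be an apartment and $x\in A$, and put $g=p-\trop_\calV(x)$.
\begin{enumerate}[(i)]
\item Let $\delta\geq0$. If $g\leq\delta$ on the vertices of two opposite chambers of $\partial A$, then $|g|\leq C_0\delta$ on all vertices of $\partial A$.
\item Let $\pi$ be a panel of $\partial A$, and let $e_1,e_2$ be the two elements of $\Lk(\pi)$ in $\partial A$. Then $g(e)\leq\max\{g(e_1),g(e_2)\}$ for all $e\in\Lk(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With the notation of (ii), the relation \eqref{eq_exchange} and the case of equality in \eqref{eq_hadamard} give
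\begin{equation}\label{eq_slack}
g(e_1)+g(e_2)-g(\pi)=p(e_1)+p(e_2)-p(\pi)-\nu_\pi(e_1,e_2)\geq0.
\end{equation}
Let $\tilde g\colon V\to\R$ be linear on each Weyl chamber, with value $g(e)$ at $w\omega_i$, where $e$ is the vertex of $\partial A$ in this direction. The inequalities \eqref{eq_slack} say that $\tilde g$ is convex across every wall. So it is convex, and hence subadditive. The rays of two opposite chambers span $V$ positively. Therefore $\tilde g(u)\leq C'\delta|u|$ for all $u\in V$ and a constant $C'$. As $\tilde g(u)\geq-\tilde g(-u)$, this proves (i).

For (ii), add $p(\pi)-p(e')$ to both sides of \eqref{eq_fourpoint} and take the supremum over $e'$. By \eqref{eq_exchange} we obtain
\[
p(e)+\nu_\pi(e_1,e_2)\leq\max\big\{\nu_\pi(e,e_1)+p(e_2),\ \nu_\pi(e,e_2)+p(e_1)\big\}.
\]
By symmetry we may assume that the first term attains the maximum. From \eqref{eq_hadamard} for $(e,e_1)$, and its case of equality for $(e_1,e_2)$, we get
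\[
b_e(x)+\nu_\pi(e_1,e_2)\geq\nu_\pi(e,e_1)+b_{e_2}(x).
\]
Subtracting the two inequalities yields $g(e)\leq g(e_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_exchange}]
Let $x\in X$. By \eqref{eq_hadamard}, the function $\trop_\calV(x)$ satisfies \eqref{eq_exchange}, and the supremum is attained in any apartment that contains $S(x,\pi\cup\{e\})$. The map $\trop_\calV$ is bi-Lipschitz by \eqref{eq_separate}, and the set of solutions is closed under uniform limits. So $\trop_\calV$ extends to an injection from the completion of $X$ into the set of solutions, whose image is the uniform closure of $\trop_\calV(X)$.

Conversely, let $p$ be a solution and let $\varepsilon>0$. If all suprema are attained, we take $\varepsilon=0$ instead. It suffices to find $x\in X$ with $|p-\trop_\calV(x)|\leq C\varepsilon$ for a constant $C$.

\emph{Construction of the point.} Fix a reduced word for the longest element of $W$, of length $N$, and a chamber $c_0$. We construct a gallery $c_0,\ldots,c_N$ of this type. Suppose that $c_{k-1}=\pi\cup\{e\}$, where $\pi$ is the panel prescribed by the $k$-th letter. By \eqref{eq_exchange} there is $e'\in\Lk(\pi)$ with $e'\neq e$ and
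\[
p(e)+p(e')-p(\pi)-\nu_\pi(e,e')\leq\varepsilon.
\]
Put $c_k=\pi\cup\{e'\}$. The resulting gallery is minimal. So $c_0$ and $c_N$ are opposite, and the gallery lies at infinity of $A=A(c_0,c_N)$. Let $x\in A$ be the point with $b_e(x)=p(e)$ for all vertices $e$ of $c_0$, and put $g=p-\trop_\calV(x)$. Then $g$ vanishes on $c_0$, and at every step of the gallery the expression \eqref{eq_slack} lies in $[0,\varepsilon]$. Hence $|g|\leq C_1\varepsilon$ on the vertices of $c_N$ for a constant $C_1$. By Lemma \ref{lemma_propagate}(i) we have $|g|\leq C_0C_1\varepsilon$ on $\partial A$.

\emph{Propagation of the bound.} Suppose that $A'$ is an apartment through $x$ with $|g|\leq\delta$ on $\partial A'$, and let $c$ be a chamber adjacent to a chamber of $\partial A'$. By Lemma \ref{lemma_propagate}(ii) we have $g\leq\delta$ on the vertices of $c$. By Lemma \ref{lemma_opposite} there is a chamber $c'$ in $\partial A'$ such that $A''=A(c,c')$ contains $x$. Lemma \ref{lemma_propagate}(i) now gives $|g|\leq C_0\delta$ on $\partial A''$.

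Every chamber is joined to $c_0$ by a gallery of length at most $N$. Therefore $|g|\leq C_0^{N+1}C_1\varepsilon$ on all of $\calV$.
\end{proof}

\begin{remark}
If all panel trees are complete, then the maps from $X$ to these trees extend to the completion of $X$, and the suprema in \eqref{eq_exchange} are attained at each of its points. So $X$ is complete. This is one direction of a theorem of Struyve \cite{Struyve}, whose proof also constructs an apartment one panel at a time.
\end{remark}

\section{Split reductive groups}\label{section_groups}

In this section we express $\nu_X$ and $\nu_\pi$ algebraically and prove Theorem \ref{main_groups}.

Let $G$ be a split, simply connected, semisimple group over $\Z$, with split maximal torus $T$ and Borel subgroup $B\supseteq T$. We take $V=X_\ast(T)\otimes\R$, identify it with its dual by a $W$-invariant inner product, and let $\omega_1,\ldots,\omega_r$ be the fundamental weights. Then $\Phi$ lies in the weight lattice and $k_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$.

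The building $\calB(G,K)$ of \cite{BT72} is the union of the $G(K)$-translates of the apartment $V$. For the trivial absolute value it is the cone over the spherical building. An element $t\in T(K)$ translates $V$ so that $\langle\chi,t\cdot a\rangle=\langle\chi,a\rangle+\log|\chi(t)|$. The root group element $x_\alpha(t)$ fixes $a\in V$ if and only if $\log|t|\leq\langle\alpha,a\rangle$. A valued extension $L/K$ gives an isometric embedding $\calB(G,K)\subseteq\calB(G,L)$. The building $\calB(G,L)$ is complete when $L$ is spherically complete (see \cite[Section 7.5]{BT72} and \cite{Struyve}).

Let $U$ be a representation of $G$ on a free $\Z$-module of finite rank. For $u\in U\otimes K$ let $|u_\chi|$ be the maximum norm of its component of weight $\chi$, in an integral basis of the weight space. For $a\in V$ and $g\in G(K)$ set
\[
\norm{u}_a=\max_\chi|u_\chi|\,e^{-\langle\chi,a\rangle}\qquad\text{and}\qquad\norm{u}_{g\cdot a}=\norm{g^{-1}u}_a.
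\]
The first formula is equivariant under the normalizer of $T$, and the root group elements that fix $a$ preserve $\norm{\cdot}_a$. So we obtain a well-defined norm $\norm{\cdot}_x$ for every $x\in\calB(G,K)$ and, by continuity, for every $x\in\calX(G,K)$. These norms are compatible with field extensions and satisfy $\norm{u\otimes u'}_x=\norm{u}_x\norm{u'}_x$.

Let $U_i$ be the Weyl module of highest weight $\omega_i$, with highest weight vector $v_i$. The lines spanned by the vectors in $\calC_i=G(K)v_i$ correspond to the vertices of type $i$ at infinity. If $u\in\calC_i$ represents the vertex $e$, then
\begin{equation}\label{eq_busemann}
\log\norm{u}_x=b_e(x)+\mathrm{const}.
\end{equation}
To see this we may assume that $u=v_i$. On $V$ both sides are equal to $-\langle\omega_i,\cdot\rangle$ up to constants. Both are invariant under the unipotent radical of $B(K)$, and the translates of $V$ under this group cover the building.

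\subsection{The invariants}
Choose $\Lambda=\Lambda_{r+1}\subseteq\Z^{r+1}$ as in Proposition \ref{prop_farkas}. For $\lambda\in\Lambda$ and types $i_0,\ldots,i_r$ consider $U=\bigotimes_jU_{i_j}^{\otimes\lambda_j}$. We use two theorems of Seshadri \cite[Theorems 1 and 2]{Seshadri}. First, the ring $\Z[U]^G$ is finitely generated. Second, if $k$ is an algebraically closed field and the orbit closure of $\bar u\in U\otimes k$ does not contain $0$, then some homogeneous element of $\Z[U]^G$ of positive degree does not vanish at $\bar u$.

\begin{definition}
For each $\lambda\in\Lambda$ and all types $i_0,\ldots,i_r$, choose finitely many homogeneous generators of $\Z[U]^G$ of positive degree, and compose them with the map $(u_0,\ldots,u_r)\mapsto\bigotimes_ju_j^{\otimes\lambda_j}$. We let $\calI$ be the finite set of all polynomials obtained in this way. A generator of degree $m$ gives a polynomial $F$ of degree $\deg_jF=m\lambda_j$ in $u_j$.
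\end{definition}

\begin{proposition}\label{prop_invariants}
Let $u_1,\ldots,u_n$ be extremal vectors over $K$ and let $\rho_1,\ldots,\rho_n>0$. There is a point $x\in\calX(G,K)$ with $\norm{u_k}_x\leq\rho_k$ for all $k$ if and only if
\[
|F(u_{k_0},\ldots,u_{k_r})|\leq\prod_{j=0}^r\rho_{k_j}^{\deg_jF}
\]
for all $F\in\calI$ and all $k_0,\ldots,k_r$ for which the vectors have the appropriate types.
\end{proposition}

\begin{proof}
Choose a spherically complete, algebraically closed extension $L/K$ with $|L^\ast|=\R_{>0}$, and put $Y=\calB(G,L)$. This building is complete, and $G(L)$ acts transitively on its points. Let $u=\bigotimes_ju_{k_j}^{\otimes\lambda_j}\in U\otimes L$ with $\lambda\in\Lambda$.

\emph{Claim:} We have $\inf_{y\in Y}\norm{u}_y=\max_Q|Q(u)|^{1/\deg Q}$, where $Q$ runs through the chosen generators of $\Z[U]^G$, and an empty maximum is $0$.

This is the non-Archimedean Kempf--Ness theorem \cite{Burnol, Maculan}, and we recall the argument. Every $Q$ has integer coefficients and consists of monomials of weight zero. So $|Q(u)|\leq\norm{u}_y^{\deg Q}$ for $y\in V$, and by invariance for all $y\in Y$. For the opposite inequality we may assume that the infimum is positive. It is then attained, by \eqref{eq_busemann} and Proposition \ref{prop_sharp}. After acting by $G(L)$ and rescaling $u$, it is attained at $0\in V$ and equals $1$.

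Let $\bar u$ be the reduction of $u$, and suppose that its orbit closure contains $0$. By the Hilbert--Mumford criterion there are a translate of $\bar u$ and a cocharacter $\xi$ of $T$ such that all weights $\chi$ of this translate satisfy $\langle\chi,\xi\rangle>0$. The points of $G$ over the residue field lift to the valuation ring, so we may assume that the translate is $\bar u$ itself. Then $\norm{u}_{t\xi}<1$ for small $t>0$, a contradiction. By Seshadri's theorem some generator $Q$ does not vanish at $\bar u$, so that $|Q(u)|=1$. This proves the claim.

By the claim, (H1), and Proposition \ref{prop_farkas}, the stated inequalities hold if and only if there is $y\in Y$ with $\norm{u_k}_y\leq\rho_k$ for all $k$. The space $\calX(G,K)$ is the closure of $\calB(G,K)$ in $Y$, so it is closed and convex. Let $x$ be the point of $\calX(G,K)$ nearest to $y$. The nearest point projection is $1$-Lipschitz and fixes every ray in $\calB(G,K)$. Hence $b_e(x)\leq b_e(y)$ for every $K$-rational vertex $e$, and $\norm{u_k}_x\leq\rho_k$ by \eqref{eq_busemann}.
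\end{proof}

\begin{proof}[Proof of Theorem \ref{main_groups}]
Choose an extremal vector for every vertex at infinity. By \eqref{eq_busemann}, homogeneous functions on $\calC_I$ then correspond to elements of $\R^{\calV_I}$, with $\norm{\cdot}_x$ corresponding to $\trop_{\calV_I}(x)$.

For (i) we argue as in the proof of Theorem \ref{main_limit}. The space $\calX(G,K)$ is complete and CAT(0), and both \eqref{eq_separate} and Lemma \ref{lemma_pieces}(iii) extend to it by continuity. By Proposition \ref{prop_invariants} and (H2), a homogeneous function satisfies the inequalities in (i) if and only if it is bounded below by some $\norm{\cdot}_x$. By \eqref{eq_separate}, the functions $\norm{\cdot}_x$ of distinct points are incomparable. So they are exactly the minimal solutions.

For (ii) we apply Theorem \ref{main_exchange} to $\calB(G,K)$. The subgroup $\SL_2$ attached to $\alpha_i$ fixes $v_j$ for $j\neq i$, and it acts on the span of $v_i$ and $v_i'$ by the standard representation. Every chamber has vertices $gv_1,\ldots,gv_r$ for some $g\in G(K)$. Let $\pi$ be the panel obtained by omitting $gv_i$. The other elements of $\Lk(\pi)$ are represented by the vectors $g(v_i'+tv_i)=g\,x_{\alpha_i}(\pm t)v_i'$ with $t\in K$. For $a\in V$ we have
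\[
\norm{v_i}_a\norm{v_i'}_a=\prod_{j\neq i}\norm{v_j}_a^{k_{ij}}.
\]
Translating by $g\,x_{\alpha_i}(\pm t)$, we see that $\nu_\pi\big(gv_i,g(v_i'+tv_i)\big)=0$ when the Busemann functions are normalized by these vectors. Thus \eqref{eq_exchange} becomes the equation in (ii).
\end{proof}

\begin{remark}\label{rem_generators}
Every multihomogeneous invariant over $\Z$, in any number of vectors, satisfies the inequality of Theorem \ref{main_groups}(i) at the points of $\calX(G,K)$. By the ultrametric inequality, the inequalities for a set of multihomogeneous generators imply all the others. So $\calI$ may be replaced by any such set of generators.
\end{remark}

\begin{remark}
Theorem \ref{main_membrane} also applies when $K$ is not spherically complete. Let $E$ consist of $K$-rational vertices and points of $\calB(G,K)$, and form its membrane in $\calB(G,L)$, with $L$ as above. By Lemma \ref{lemma_pieces}(iii), the nearest point projection to $\calX(G,K)$ increases no function in $\calF_E$. So the membrane lies in $\calX(G,K)$, and $R_E$ restricts to a retraction of this space.
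\end{remark}

\section{Examples}\label{section_examples}

We close by comparing our constructions with known ones. In this section $K$ is spherically complete.

\begin{example}[Trees]
Let $X$ be a tree and let $E$ be a finite set of points and ends. A point $x$ fails to lie in $M(E)$ exactly when all of $E$ lies in one direction at $x$. So $M(E)$ is the convex hull of $E$. If $X$ is a product of $r$ trees, then $d_{z,i}$ is a multiple of the distance in the $i$-th factor. The membrane of a finite set of points is then the product of the convex hulls of its projections.
\end{example}

\begin{example}[Vectors in type $A$]\label{ex_typeA}
Let $G=\SL_{r+1}$, so that $X$ is the space of norms of determinant one on $K^{r+1}$. Let $E$ be a finite spanning set of pairwise non-proportional vectors. The invariants of vectors are generated by determinants \cite{DeConciniProcesi}. By Proposition \ref{prop_invariants} and Remark \ref{rem_generators},
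\[
P(E)=\Big\{p\in\R^E\ \Big\vert\ \sum_{u\in D}p(u)\geq\log|\det D|\text{ for all bases }D\subseteq E\Big\}.
\]
So $T(E)$ is the tight span of \cite{DressTerhalle}. Up to sign, it maps bijectively onto the finite part of the tropical linear space of $E$ (see \cite{BKKUV}).

The set $M(E)$ is the union of the apartments of the bases in $E$, which is the membrane of \cite{KeelTevelev, JSY}. Indeed, we have $\prod_{u\in D}\norm{u}_x\geq|\det D|$, with equality if and only if $D$ diagonalizes $x$. So each of these apartments lies in $M(E)$. Conversely, given $x$, choose a basis $D\subseteq E$ that minimizes $\prod_{u\in D}\norm{u}_x/|\det D|$. Consider the norm that is diagonal in $D$ and agrees with $x$ on $D$. By Cramer's rule it is at most $\norm{\cdot}_x$ on $E$. If $D$ does not diagonalize $x$, then this norm has determinant greater than one, and rescaling it gives a point $y\neq x$ that dominates $x$.
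\end{example}

\begin{example}[Flags in the plane]
Let $G=\SL_3$, and let $E$ consist of the vertices of three flags, given by vectors $u_1,u_2,u_3$ and linear forms $\xi_1,\xi_2,\xi_3$ with $\xi_k(u_k)=0$. By \cite{DeConciniProcesi} the polyhedron $P(E)\subseteq\R^6$ is defined by the eight inequalities
\begin{gather*}
p(\xi_j)+p(u_k)\geq\log|\xi_j(u_k)|\qquad(j\neq k),\\
\sum_kp(u_k)\geq\log|\det(u_1,u_2,u_3)|,\qquad\sum_kp(\xi_k)\geq\log|\det(\xi_1,\xi_2,\xi_3)|.
\end{gather*}
For a generic triple, Remark \ref{rem_nonempty} and Example \ref{ex_typeA} show that $M(E)$ contains the five apartments studied in \cite{Parreau_triples}.
\end{example}

\begin{example}[Why minimal elements are needed]\label{ex_symplectic}
Let $K$ be infinite and trivially valued, let $G=\Symp_4$, and let $I$ consist of the type of the lines in $K^4$. A Lagrangian plane $H$ defines a point of the building, namely the norm with value $e^{-1}$ on $H\setminus\{0\}$ and value $e$ outside $H$. Let $H_1,H_2,\ldots$ be distinct Lagrangian planes through a line $l$. A vector outside $l$ lies in at most one of them. So on every finite set of vectors these norms eventually agree with the norm that has value $e^{-1}$ on $l\setminus\{0\}$ and value $e$ outside $l$.

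This norm is therefore an element of $\varprojlim_S\trop_S(X)$. Its logarithmic values on a diagonalizing basis are $-1,1,1,1$. For a point of the building these values are symmetric about zero, so no multiple of the norm lies in the building. Thus the passage to minimal elements in Theorem \ref{main_limit} cannot be replaced by a passage to homothety classes, as it can for vectors in type $A$.
\end{example}

\end{document}
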